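\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\ev}{\ \mathrm{even}}
\newcommand{\od}{\ \mathrm{odd}}

\begin{document}

\title[Torus actions of maximal rank]{Torus actions of maximal rank on rationally elliptic manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Galaz-Garc\'ia, Kerin and Radeschi which bound the rank of a torus acting on a rationally elliptic manifold and describe the extremal cases. The classification of slice-maximal actions is not used. Instead, the linear model is read off from the equivariant cohomology ring.
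\end{abstract}

\maketitle

\section{Introduction}

A simply connected space is called \emph{rationally elliptic} when its rational cohomology and its rational homotopy both have finite total dimension. A torus action is \emph{effective} when only the identity acts trivially, and \emph{almost free} when all isotropy groups are finite. Throughout, $M$ is a smooth, closed, simply connected, rationally elliptic manifold of dimension $n$, and $T$ is a torus of rank $k$ acting smoothly and effectively on it. The two theorems below are due to F.~Galaz-Garc\'ia, M.~Kerin and M.~Radeschi \cite{GKR}.

\begin{theorem}\label{T:A}
The rank of $T$ satisfies $k\le\lfloor 2n/3\rfloor$, and $k\le\lfloor n/3\rfloor$ when the action is almost free.
\end{theorem}

The substantial part of their work concerns equality. Write $\simeq_\Q$ for rational homotopy equivalence, whose equivariant version is recalled in Definition~\ref{D:equiv}, and $\prod\sph^3$ for a possibly empty product of $3$-spheres.

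\begin{theorem}\label{T:B}
Assume that $n\ge3$ and $k\ge1$.
\begin{enumerate}
\item If $k=\lfloor n/3\rfloor$ and the action is almost free, then $M\simeq_\Q X\x(\sph^3)^{k-1}$, with $X$ one of $\sph^3$, $\sph^2\x\sph^3$, $\sph^5$.
\item If $k=\lfloor 2n/3\rfloor$, then $M\simeq_\Q N\x\prod\sph^3$, with $N$ one of
\begin{gather*}
\sph^3,\quad \sph^4,\quad \CP^2,\quad \sph^2\x\sph^2,\quad \CP^2\#\CP^2,\quad \sph^2\x\sph^3,\quad \sph^5,\\
\sph^7,\quad \sph^2\x\sph^5,\quad T^1(\sph^2\x\sph^2),\quad \sph^5\x\sph^5,
\end{gather*}
where $T^1(\,\cdot\,)$ stands for the unit tangent bundle. Moreover, $M$ is $T$-equivariantly rationally homotopy equivalent to a canonical linear model $P/L$. Here $P$ is a product of spheres, $L$ is a torus acting freely and linearly on $P$, and the effective action of $T$ on $P/L$ is induced by a linear action on $P$. The model is of one of three kinds:
\begin{enumerate}
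\item $L$ is trivial and $P=N\x\prod\sph^3$, with $N\in\{\sph^3,\sph^4,\sph^5,\sph^7,\sph^5\x\sph^5\}$;
\item $L$ is a circle and $P$ is $\prod\sph^3$ or $\sph^5\x\prod\sph^3$;
\item $L$ has rank two and $P=\prod\sph^3$.
\end{enumerate}
\end{enumerate}
\end{theorem}

One point of wording should be noted. The statement of \cite[Theorem B]{GKR} places the linear action on the product $N\x\prod\sph^3$. What is proved there \cite[Theorem 5.2]{GKR} is equivariance for the model $P/L$ of that rational homotopy type, as above. The distinction is necessary: Remark~\ref{R:literal} gives an example in which no smooth action on the product itself will do.

The original proof of Theorem~\ref{T:B}(2) has two long steps. The first is the classification of rationally elliptic manifolds with slice-maximal actions in \cite{GKRW}, which extends work of M.~Wiemeler \cite{Wi1} and rests on determining the face poset of the orbit space of a torus orbifold. That combinatorial statement was later given a much simpler proof by O.~Goertsches and M.~Wiemeler \cite{GW}; see the account in \cite[Section 3]{Wi2}. The second step is a computation with normal forms and determinants for the quotients $(\prod\sph^3)/T^2$ \cite[Section 6]{GKR}.

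The proof given here needs no orbifolds, face posets, GKM graphs or normal forms. Besides textbook algebra and topology, it uses the Slice Theorem, the Localisation Theorem and the standard facts on elliptic spaces in Proposition~\ref{P:elliptic}. It has three steps.
\begin{enumerate}
\item One numerical identity shows that $H^*_T(M)$ is a complete intersection in all extremal cases.
\item Localisation shows that the relations among the classes of degree two are monomials. Monomials in a regular sequence are pairwise coprime, and each of them describes one sphere in $P$. A factor $\sph^4$ takes one more paragraph.
\item When $L$ has rank two, the rational homotopy type is governed by a binary integral form. Reduction modulo a prime shows that this form is unimodular.
\end{enumerate}

Several ingredients are borrowed. The proof of Theorem~\ref{T:A} is that of \cite{GKR}, which was already short, and the count of rational homotopy groups condenses the counts made there. The local structure at a minimal orbit is well known \cite{Is,GKRW}. The use of Thom classes of characteristic submanifolds follows M.~Masuda and T.~Panov \cite{Ma,MP}, and the quotient $P/L$ is the usual construction of toric topology (cf.\ \cite{DJ}). The link between ellipticity and disjoint minimal non-faces is known for moment-angle complexes \cite{BBCG}. The relevant minimal models with $b_2=2$ are classified by square classes in \cite{He,GKR}. The contribution of this note is the direct route from these ingredients to Theorem~\ref{T:B}. The more general theorem of \cite{GKRW} is neither used nor reproved.

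Section~\ref{S:prelim} collects the standard tools, and Theorem~\ref{T:A} is proved in Section~\ref{S:bounds}. Section~\ref{S:af} contains the first step and the proof of Theorem~\ref{T:B}(1). The other two steps occupy Sections~\ref{S:eff} and~\ref{S:T2}.

\section{Preliminaries}\label{S:prelim}

\subsection{Group actions}

Cohomology has rational coefficients unless others are shown. For a closed $T$-manifold $X$, let $X_T=ET\x_TX$ and $H^*_T(X)=H^*(X_T)$. The latter is an algebra over the polynomial ring $H^*(BT)$, and $H^2(BT;\Z)$ is identified with the group of characters of $T$.

A closed, invariant submanifold of codimension $c$ with oriented normal bundle has a \emph{Thom class} in $H^c_T(X;\Z)$. This class restricts to zero on every orbit outside the submanifold, and to the equivariant Euler class of the normal bundle on every orbit inside it.

\begin{thm}[Localisation Theorem, {\cite[Theorem III.1]{Hs}}]\label{T:loc}
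Let $\Sigma\subseteq H^*(BT)$ be a multiplicatively closed set of homogeneous elements. Let $X^\Sigma$ be the set of points $x$ for which no element of $\Sigma$ restricts to zero in $H^*(BT_x)$. Then every class in the kernel of $H^*_T(X)\to H^*_T(X^\Sigma)$ is annihilated by some element of $\Sigma$.
\end{thm}

\subsection{Rational homotopy theory}

For a simply connected space $X$, put $d_j(X)=\dim\pi_j(X)\ox\Q$. This is the number of generators of degree $j$ in the minimal model of $X$. When $X$ is rationally elliptic, put $\chi_\pi(X)=\sum(-1)^jd_j(X)$, and let $n_X$ be the top degree in which $H^*(X)$ is non-zero. The numbers $d_j(M)$ are abbreviated to $d_j$.

A \emph{complete intersection} will mean an algebra $S/(f_1,\dots,f_q)$, where $S$ is a polynomial algebra on finitely many generators of positive even degree, and $f_1,\dots,f_q$ is a regular sequence of homogeneous polynomials without linear terms.

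\begin{prop}[{\cite[Section 32]{FHT}}]\label{P:elliptic}
Every rationally elliptic space $X$ satisfies $\chi_\pi(X)\le0$ and
\begin{equation}\label{E:dim}
n_X=\sum_{j\od}j\,d_j(X)-\sum_{j\ev}(j-1)\,d_j(X)\ \ge\ \sum_{j\ev}j\,d_j(X).
\end{equation}
If $\chi_\pi(X)=0$, then $H^*(X)$ is a complete intersection.
\end{prop}

\begin{defn}[\cite{GKR}]\label{D:equiv}
Two simply connected $T$-spaces $X$ and $Y$ are \emph{$T$-equivariantly rationally homotopy equivalent} if there are equivalences $X\simeq_\Q Y$ and $X_T\simeq_\Q Y_T$ whose induced isomorphisms commute with the restriction maps $H^*_T(X)\to H^*(X)$ and $H^*_T(Y)\to H^*(Y)$.
\end{defn}

The next lemma is standard. It reduces equivariance to the computation of a ring.

\begin{lem}\label{L:koszul}
Let $X$ be a closed, simply connected $T$-manifold for which $H^*_T(X)=S/(f_1,\dots,f_q)$ is a complete intersection. Then the Koszul complex
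\[
\big(S\ox\wedge(x_1,\dots,x_q),\ DS=0,\ Dx_j=f_j\big)
\]
is the minimal model of $X_T$. Its quotient by the ideal generated by $H^2(BT)$ is the minimal model of $X$, and the quotient map represents $X\to X_T$.

Consequently, if $Y$ is another closed, simply connected $T$-manifold and $H^*_T(Y)\cong H^*_T(X)$ as graded $H^*(BT)$-algebras, then $X$ and $Y$ are $T$-equivariantly rationally homotopy equivalent.
\end{lem}

\begin{proof}
Choose rational polynomial forms on $X_T$ representing the generators of $S$, together with primitives for the resulting exact forms $f_j$. This defines a morphism from the Koszul complex to the forms on $X_T$. It is a quasi-isomorphism because the sequence is regular, and the complex is minimal because the $f_j$ have no linear terms.

Up to homotopy, $X\to X_T$ is a principal $T$-bundle whose Chern classes are a basis $t_1,\dots,t_k$ of $H^2(BT)$. As $H^1(X)=0$, these classes stay independent in $H^2_T(X)$, so they may be taken among the generators of $S$. A model for $X$ is obtained by adjoining generators $\theta_i$ of degree one with $D\theta_i=t_i$. Dividing by the acyclic ideal generated by all $\theta_i$ and $t_i$ gives the stated minimal model. For the last assertion, use the same presentation for $X$ and $Y$.
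\end{proof}

\section{Bounds on the rank}\label{S:bounds}

For a subtorus $K\subseteq T$ of rank $r$ which acts almost freely on $M$, set
\[
\mu=n-3r\qquad\text{and}\qquad\delta=-\chi_\pi(M)-r .
\]

\begin{lem}\label{L:count}
The space $M_K$ is rationally elliptic, $\delta=-\chi_\pi(M_K)\ge0$, and
\begin{equation}\label{E:count}
\mu=3\delta+\sum_{j\od}(j-3)\,d_j+\sum_{j\ev}(4-j)\,d_j\ \ge\ \sum_{j\ev}j\,d_j .
\end{equation}
\end{lem}

\begin{proof}
Since the action is almost free, $H^*(M_K)$ has finite dimension \cite[Prop.~4.1.7]{AP}. The fibration $M\to M_K\to BK$ shows that $M_K$ is simply connected, with $d_2(M_K)=d_2+r$ and $d_j(M_K)=d_j$ for $j>2$. Hence $M_K$ is rationally elliptic and $\delta=-\chi_\pi(M_K)\ge0$.

By \eqref{E:dim}, $n_{M_K}=n-r\ge2r+\sum_{j\ev}j\,d_j$, which is the inequality. For the identity, subtract $3r=3\sum_{j\od}d_j-3\sum_{j\ev}d_j-3\delta$ from the formula for $n$ in \eqref{E:dim}.
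\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
The almost-free bound is the inequality $\mu\ge0$ for $K=T$.

In general, let $s$ be the largest dimension of an isotropy group, attained at $p$. Because $T$ is abelian, an element of $T_p$ which acts trivially on the normal space of the orbit acts trivially near the orbit, hence on $M$. So $T_p$ acts effectively on a vector space of dimension $n-k+s$. This forces $2s\le n-k+s$, that is, $s\le n-k$.

Only finitely many isotropy groups occur, so a generic subtorus of rank $k-s$ acts almost freely. Therefore $n\ge3(k-s)\ge3(2k-n)$, and $3k\le2n$.
\end{proof}

\section{Almost-free actions of maximal rank}\label{S:af}

In this section, $K\subseteq T$ is a subtorus acting almost freely with $\mu\in\{0,1,2,4\}$. This covers both parts of Theorem~\ref{T:B}.

\begin{lem}\label{L:ci}
One has $\mu\ne1$ and $\delta=0$. The numbers $d_j$ vanish for $j\notin\{2,3,4,5,7\}$, and
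\begin{equation}\label{E:small}
\mu=2d_2+2d_5+4d_7\ \ge\ 2d_2+4d_4 .
\end{equation}
The algebra $H^*_T(M)$ is a complete intersection, and it is a free module over $R=H^*(B(T/K))$.
\end{lem}

\begin{proof}
The inequality in \eqref{E:count} gives $d_j=0$ for even $j\ge6$. The identity then reads $\mu=3\delta+2d_2+2d_5+4d_7+6d_9+\cdots$. Thus $\mu\ne1$, and $\delta$ is even with $3\delta\le4$. So $\delta=0$, and the numerical assertions follow.

By Proposition~\ref{P:elliptic}, $H^*(M_K)=S_0/(g_1,\dots,g_q)$ is a complete intersection. In particular, it lies in even degrees, so the spectral sequence of $M_K\to M_T\to B(T/K)$ collapses. Hence $H^*_T(M)$ is free over $R=\Q[z_1,\dots,z_{k-r}]$, and its quotient by $(z)=(z_1,\dots,z_{k-r})$ is $H^*(M_K)$.

Lifting the generators of $S_0$ gives a surjection $R\ox S_0\to H^*_T(M)$, with kernel $I$, say. This surjection splits over $R$, so $I/(z)I=(g_1,\dots,g_q)$. Homogeneous lifts $f_j\in I$ of the $g_j$ therefore generate $I$. They have no linear terms, as $\deg g_j\ge4$. Finally, $z_1,\dots,z_{k-r},f_1,\dots,f_q$ is a regular sequence of homogeneous elements, and hence so is $f_1,\dots,f_q$.
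\end{proof}

By \eqref{E:small}, either $d_2\le1$, or else $d_2=2$ and $d_4=d_5=d_7=0$. The first alternative can be settled at once.

\begin{lem}\label{L:table}
If $d_2\le1$, then $M\simeq_\Q Y\x\prod\sph^3$, with $Y$ as follows.
\[
\begin{array}{c|c|c}
\mu&(d_2,d_4,d_5,d_7)&Y\\ \hline
0&(0,0,0,0)&\text{a point}\\
2&(1,0,0,0)&\sph^2\\
2&(0,0,1,0)&\sph^5\\
4&(0,0,2,0)&\sph^5\x\sph^5\\
4&(0,0,0,1)&\sph^7\\
4&(0,1,0,1)&\sph^4\\
4&(1,0,1,0)&\CP^2\text{ or }\ \sph^2\x\sph^5
\end{array}
\]
\end{lem}

\begin{proof}
By Lemmas~\ref{L:koszul} and~\ref{L:ci}, the differential in the minimal model of $M$ kills the even generators and maps the odd generators $x_j$ to polynomials in the even ones. By \eqref{E:small}, there is at most one even generator. If there is none, then $D=0$ and the model is that of a product of odd spheres.

If there is one, say $u$, then $Dx_j=c_ju^{e_j}$ with $c_j\in\Q$ and $e_j\ge2$. The $c_j$ cannot all vanish, since $H^*(M)$ has finite dimension. Let $x_1$ have least degree among the generators with $c_j\ne0$, and scale it so that $c_1=1$. Replacing every other such $x_j$ by $x_j-c_ju^{e_j-e_1}x_1$ splits the model into $(\wedge(u,x_1),\,Dx_1=u^{e_1})$ and the model of a product of odd spheres. By \eqref{E:small}, the first factor is the model of $\sph^2$ or $\CP^2$ if $\deg u=2$, and of $\sph^4$ if $\deg u=4$. The table lists the remaining possibilities allowed by \eqref{E:small}.
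\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}(1)]
Take $K=T$. Then $\mu\le2$, so $d_2\le1$ and one of the first three rows of the table applies. The number of factors is determined by $n=3k+\mu$.
\end{proof}

\section{Effective actions of maximal rank}\label{S:eff}

From now on, $n\ge3$ and $k=\lfloor2n/3\rfloor$. As in Section~\ref{S:bounds}, let $s$ be the largest dimension of an isotropy group. Some subtorus of rank $k-s\ge2k-n\ge0$ acts almost freely. Choose inside it a torus $K$ of rank $r=2k-n$. Then $\mu=4n-6k\in\{0,2,4\}$, so Section~\ref{S:af} applies and $-\chi_\pi(M)=r$. The inequality $\delta\ge0$ for the torus of rank $k-s$ now gives $k-s\le r$. Hence
\[
r=k-s\qquad\text{and}\qquad n=k+s=r+2s .
\]

An orbit whose isotropy group has dimension $s$ is called \emph{minimal}, and $p$ will always denote a point on such an orbit. The abelian group $T_p$ acts effectively on the normal space $\R^{2s}$, so its identity component is a maximal torus of $\mathrm{O}(2s)$. Such a torus is its own centraliser. Thus $T_p$ is connected and acts as the standard torus on $\C^s$. In particular, the minimal orbits are isolated, hence finite in number. Put $A=H^*_T(M)$, and let
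\[
\rho_p\colon A\longrightarrow H^*_T(T\cdot p)=H^*(BT_p)
\]
be the restriction map.

\begin{lem}\label{L:inj}
A class in $A$ which is killed by every $\rho_p$ is zero.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of the non-zero homogeneous elements of $R=H^*(B(T/K))$. For $x\in M$, the map $T_x\to T/K$ has finite kernel, so $R\to H^*(BT_x)$ is injective precisely when $\dim T_x=s$. Hence $M^\Sigma$ is the union of the minimal orbits. As $A$ is free over $R$, the claim follows from Theorem~\ref{T:loc}.
\end{proof}

For each $p$ and each of the $s$ coordinate circles of $T_p$, take the component through $p$ of the fixed-point set of that circle. Let $F_1,\dots,F_\ell$ be the distinct submanifolds so obtained. They are closed, connected, invariant and of codimension two. Parametrise the circle belonging to $F_i$ by $\lambda_i\colon\sph^1\to T$. The normal bundle of $F_i$ then becomes a complex line bundle on which $\lambda_i(z)$ acts as multiplication by $z$. Let $v_i\in H^2_T(M;\Z)$ be the corresponding Thom class, and set
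\[
\lambda=\lambda_1\cdots\lambda_\ell\colon T^\ell\to T,\qquad \sigma(p)=\{i\mid p\in F_i\}.
\]
For $\sigma\subseteq\{1,\dots,\ell\}$, write $v_\sigma=\prod_{i\in\sigma}v_i$, and let $T^\sigma\subseteq T^\ell$ be the coordinate subtorus.

The only circles in $T_p$ which fix a subspace of real codimension two in $\C^s$ are the coordinate circles. Therefore $\sigma(p)$ has $s$ elements, and:
\begin{itemize}
\item[(i)] $\lambda$ maps $T^{\sigma(p)}$ isomorphically onto $T_p$;
\item[(ii)] $\rho_p(v_i)=0$ for $i\notin\sigma(p)$, while the $\rho_p(v_i)$ with $i\in\sigma(p)$ form the basis of $H^2(BT_p;\Z)$ dual to the $\lambda_i$.
\end{itemize}

\begin{lem}\label{L:deg2}
The classes $v_1,\dots,v_\ell$ are a basis of $H^2_T(M;\Z)$, and each $t\in H^2(BT;\Z)$ has image $\sum_i\langle t,\lambda_i\rangle v_i$. The map $\lambda$ is surjective, and its kernel $L$ is a torus of rank $d_2=\ell-k$.
\end{lem}

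\begin{proof}
A point of $F_i$ and the homomorphism $\lambda_i$ define a map $B\sph^1\to M_T$. Its homotopy class does not depend on the point, because $F_i$ is connected. Let $c_i\colon H^2_T(M;\Z)\to\Z$ be the induced map, so that $c_i(a)=\langle\rho_p(a),\lambda_i\rangle$ for every $p\in F_i$.

By (ii), $c_i(v_j)=\delta_{ij}$, and $a-\sum_ic_i(a)v_i$ is killed by every $\rho_p$. Since $M_T$ is simply connected, $H^2_T(M;\Z)$ is torsion free, so Lemma~\ref{L:inj} gives $a=\sum_ic_i(a)v_i$. As $c_i(t)=\langle t,\lambda_i\rangle$, the first sentence follows.

In the exact sequence of the fibration $M\to M_T\to BT$,
\[
0\to H^2(BT;\Z)\to H^2_T(M;\Z)\to H^2(M;\Z)\to0,
\]
the first map is thus the map induced by $\lambda$ on characters. The last group is free of rank $d_2$, and passing to dual groups finishes the proof.
\end{proof}

The following proposition is the heart of the argument. Let $B\subseteq A$ be the subalgebra generated by $v_1,\dots,v_\ell$.

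\begin{prop}\label{P:ring}
There are pairwise disjoint sets $\beta_1,\dots,\beta_{\ell-s}\subseteq\{1,\dots,\ell\}$, each with at least two elements, such that
\[
B=\Q[v_1,\dots,v_\ell]/(v_{\beta_1},\dots,v_{\beta_{\ell-s}}).
\]
If $d_4=0$, these sets cover $\{1,\dots,\ell\}$ and $A=B$. If $d_4=1$, they miss exactly two indices, say $\ell-1$ and $\ell$, and $A=B[y]/(y^2-v_{\ell-1}^2v_\ell^2)$ with $\deg y=4$.
\end{prop}

\begin{proof}
Write $B=\Q[v_1,\dots,v_\ell]/J$. By Lemma~\ref{L:inj} and (ii),
\begin{equation}\label{E:J}
J=\bigcap_p\,\big(v_i\mid i\notin\sigma(p)\big).
\end{equation}
Hence $J$ is generated by square-free monomials.

On the other hand, $A$ is a complete intersection. By Lemma~\ref{L:koszul}, its generators are the $v_i$ and, if $d_4=1$, one class $y$ of degree four. It has $d_j$ relations of degree $j+1$ for each odd $j$. Since $\delta=0$, their number is $q=r+d_2+d_4=\ell-s+d_4$. If their degrees are $2b_1,\dots,2b_q$, then \eqref{E:dim} reads $k+s=2\sum b_j-q-d_2-3d_4$, that is,
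\begin{equation}\label{E:sum}
\textstyle\sum b_j=\ell+2d_4 .
\end{equation}

If $d_4=0$, then $A=B$. If $d_4=1$, then $M\simeq_\Q\sph^4\x\prod\sph^3$ by Lemma~\ref{L:table}. In that case one relation has degree eight and contains the term $y^2$, while the others are quadratic forms in the $v_i$. Completing the square turns the former into $y^2=h$, with $h$ a polynomial in the $v_i$. So $A$ is free, with basis $1,y$, over the quotient of $\Q[v_1,\dots,v_\ell]$ by the quadratic relations, and this quotient is $B$.

In both cases $J$ is generated by a regular sequence of length $\ell-s$. Its minimal monomial generators $v_{\beta_j}$ agree with this sequence in number and degrees. No two of them share a variable, since otherwise the ideal $J$, of height $\ell-s$, would lie in an ideal generated by $\ell-s-1$ variables. By \eqref{E:sum}, $\sum|\beta_j|=\ell-2d_4$. This proves everything except the form of $h$.

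Suppose, then, that $d_4=1$, and put $w=v_{\ell-1}v_\ell$. The $\beta_j$ are now pairs. Fix $p$. The set $\sigma(p)$ has $s$ elements and contains no $\beta_j$, so $\sigma(p)=\sigma\cup\{\ell-1,\ell\}$, where $\sigma$ consists of one index from each pair. Let $\tau\in A$ be the Thom class of the orbit $T\cdot p$, oriented so that $\rho_p(\tau)=\rho_p(v_\sigma w)$. It vanishes on the other minimal orbits, so it annihilates $\ker\rho_p$ by Lemma~\ref{L:inj}.

Write $\tau=a+by$, with $a,b\in B$ and $\deg b=2s-4=\deg v_\sigma$. By (ii), there is a class $\eta\in B$ with $\rho_p(\eta)=\rho_p(y)$. Comparing coefficients of $y$ in the equations $\tau(y-\eta)=0$ and $\tau v_i=0$, $i\notin\sigma(p)$, gives
\[
a=b\eta\qquad\text{and}\qquad bv_i=0\ \text{ for all } i\notin\sigma(p).
\]
The second condition makes every monomial of $b$ divisible by $v_\sigma$, so $b=cv_\sigma$ with $c\in\Q$. Thus $\tau=cv_\sigma(y+\eta)$, and applying $\rho_p$ yields $\rho_p(w)=2c\,\rho_p(y)$. Hence $c\ne0$ and $\rho_p(h)=\rho_p(w^2)/4c^2$. It follows that $1/4c^2$ is the coefficient of $w^2$ in $h$, which does not depend on $p$. By Lemma~\ref{L:inj}, $h=w^2/4c^2$ in $B$. Replacing $y$ by $2cy$ completes the proof.
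\end{proof}

Now let $P$ be the product of the unit spheres in $\C^{\beta_1},\dots,\C^{\beta_{\ell-s}}$, together with the unit sphere $\sph^4$ in $\C^{\{\ell-1,\ell\}}\oplus\R$ if $d_4=1$. The torus $T^\ell$ acts on $P$ coordinatewise. Renumbering the $F_i$ or reversing some $\lambda_i$ only permutes or conjugates coordinates, so the construction is canonical.

\begin{prop}\label{P:model}
The torus $L=\ker\lambda$ acts freely on $P$, the torus $T=T^\ell/L$ acts effectively on $P/L$, and $M$ is $T$-equivariantly rationally homotopy equivalent to $P/L$.
\end{prop}

\begin{proof}
The isotropy group in $T^\ell$ of a point of $P$ is $T^\sigma$, where $\sigma$ indexes the vanishing complex coordinates. This set contains no $\beta_j$, so $v_\sigma\notin J$. By \eqref{E:J}, $\sigma\subseteq\sigma(p)$ for some $p$, and by (i), $L\cap T^\sigma$ is trivial. Thus $L$ acts freely. The manifold $P/L$ is simply connected because $L$ is connected, and $T$ acts effectively on it because $T^\ell$ has a free orbit in $P$.

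Freeness gives $H^*_T(P/L)=H^*_{T^\ell}(P)$, with $H^*(BT)$ acting through $\lambda^*$. Write $H^*(BT^\ell)=\Q[v_1,\dots,v_\ell]$. The ring $H^*_{T^\ell}(P)$ is a tensor product over the factors of $P$. By the Gysin sequence, the sphere in $\C^{\beta_j}$ contributes $\Q[v_i\mid i\in\beta_j]/(v_{\beta_j})$. The factor $\sph^4$ contributes $\Q[v_{\ell-1},v_\ell,y]/(y^2-v_{\ell-1}^2v_\ell^2)$, where $y$ is the equivariant Euler class of its tangent bundle. By Proposition~\ref{P:ring} and Lemma~\ref{L:deg2}, $H^*_T(P/L)\cong A$ as $H^*(BT)$-algebras. Now apply Lemma~\ref{L:koszul}.
\end{proof}

\section{Free, linear $T^2$ quotients of $\prod\sph^3$}\label{S:T2}

Only the case $d_2=2$ is left. It is covered by the following result, which is \cite[Theorem 6.1]{GKR}.

\begin{thm}\label{T:T2}
If a torus $L$ of rank two acts freely and linearly on $(\sph^3)^q$, then the quotient is rationally homotopy equivalent to $N\x\prod\sph^3$, with $N$ one of $\sph^2\x\sph^2$, $\CP^2\#\CP^2$, $T^1(\sph^2\x\sph^2)$.
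\end{thm}

\begin{proof}
Let $\Gamma=H^2(BL;\Z)\cong\Z^2$, and let $a_j,b_j\in\Gamma$ be the weights of $L$ on the $j$-th sphere. Freeness at the points with just one non-zero complex coordinate in each factor means that
\begin{equation}\label{E:free}
\text{for every choice of $c_j\in\{a_j,b_j\}$, the elements $c_1,\dots,c_q$ generate $\Gamma$.}
\end{equation}

Up to homotopy, the quotient is the fibre product over $BL$ of $q$ three-sphere bundles with Euler classes $a_jb_j$. Its minimal model is therefore $H^*(BL)\ox\wedge(x_1,\dots,x_q)$, with $Dx_j=a_jb_j$. Up to isomorphism, this depends only on $q$ and on the span $W$ of the $a_jb_j$ in the three-dimensional space $H^4(BL)$. The algebra $H^*(BL)/(W)$ embeds in the cohomology of the quotient and so has finite dimension. Hence $\dim W\ge2$.

If $\dim W=3$, the model is that of $T^1(\sph^2\x\sph^2)\x(\sph^3)^{q-3}$. Indeed, the unit tangent bundle has Euler class $4u_1u_2$, so its model is $\wedge(u_1,u_2,x_1,x_2,x_3)$, with the $Dx_j$ equal to $u_1^2$, $u_2^2$ and $4u_1u_2$.

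If $\dim W=2$, then $W$ is the kernel of a linear functional on $H^4(BL)$. Regard this functional as a symmetric bilinear form $\omega$ on $\Gamma$, scaled so that its matrix has integer entries with no common divisor. Then $\omega(a_j,b_j)=0$ for all $j$.

Suppose that a prime $p$ divides $\det\omega$. Modulo $p$, the form has rank one, so its radical is a line in $\Gamma/p\Gamma$ and it is non-degenerate on the one-dimensional quotient. For each $j$, one of $a_j$ and $b_j$ must then lie in the radical. This contradicts \eqref{E:free}, so $\det\omega=\pm1$.

Diagonalising over $\Q$ and rescaling now turns $\omega$ into $\langle1,1\rangle$ or $\langle1,-1\rangle$. These are the rational intersection forms of $\CP^2\#\CP^2$ and $\sph^2\x\sph^2$. The minimal model of either manifold is $\wedge(u_1,u_2,x_1,x_2)$, with $Dx_1$ and $Dx_2$ spanning the kernel of the corresponding functional. The other $q-2$ generators can be chosen closed, and they give the factor $\prod\sph^3$.
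\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}(2)]
Proposition~\ref{P:model} provides the linear model. The rank of $L$ is $d_2$, and $d_j(P)=d_j$ for $j\ge3$. So the table in Lemma~\ref{L:table}, together with the case $d_2=2$, $d_4=d_5=d_7=0$, gives the three kinds (a), (b) and (c).

The manifold $N$ is supplied by Theorem~\ref{T:T2} if $d_2=2$, and by Lemma~\ref{L:table} otherwise. When $Y$ is a point or $\sph^2$, the hypothesis $n\ge3$ guarantees a factor $\sph^3$, and $N=Y\x\sph^3$.
\end{proof}

\begin{rem}\label{R:literal}
In the equivariant statement, $P/L$ cannot always be replaced by the product $N\x\prod\sph^3$. Let $M=(\sph^5\x\sph^3)/\sph^1$, where the circle has weights $(1,1,1;1,0)$, with the induced action of $T=T^5/\sph^1$. The only product in Theorem~\ref{T:B} with the rational homotopy type of $M$ is $M'=\CP^2\x\sph^3$.

Give $M'$ any smooth, effective action of $T$. By Proposition~\ref{P:ring}, both equivariant cohomology rings have the form
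\[
\Q[v_1,\dots,v_5]/(v_1v_2v_3,\ v_4v_5).
\]
In $M'$, let $v_i$ restrict to $m_iu$, where $m_i\in\Z$ and $u$ generates $H^2(M';\Z)$. As $u^2\ne0$ and $u^3=0$, Lemma~\ref{L:koszul} gives $m_4m_5=0$ and $m_1m_2m_3\ne0$. The equivariant first Pontryagin class of $M'$ agrees with $\sum v_i^2$ on every minimal orbit, so the two are equal by Lemma~\ref{L:inj}. Since $p_1(M')=3u^2$, it follows that $\sum m_i^2=3$, and hence $m_4=m_5=0$.

Thus both linear factors of the unique quadratic relation restrict to zero in $H^2(M')$. For $M$, one of them restricts to a generator of $H^2(M)$. No isomorphisms as in Definition~\ref{D:equiv} can therefore exist.
\end{rem}

\end{document}
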